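\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb E}

\title{Linearization of Macdonald functions and of generalized Bessel polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Vignat proved that a convex combination of independent Student-t variables with odd degrees of freedom is a finite mixture of Student-t variables. We extend their expansion to all real degrees of freedom $\geq1$: the coefficients stay nonnegative, and a nonnegative remainder appears. We show that a mixture over the degrees of freedom alone exists only in the odd case. We also determine which convolution powers of a Student-t density are such mixtures, which settles a conjecture of Cufaro Petroni. Finally, we find the exact parameter range in which the generalized Bessel polynomials have nonnegative linearization coefficients.
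\end{abstract}

\noindent
2020 {\em Mathematics Subject Classification}: primary 33C10; secondary 33C45, 60E05

\noindent
Keywords: Macdonald function, generalized Bessel polynomials, Student-t distribution, linearization coefficients

\section{Introduction}

For $\nu>0$ let $K_\nu$ be the Macdonald function and put
\[
k_\nu(u)=\frac{2^{1-\nu}}{\Gamma(\nu)}u^\nu K_\nu(u),\quad u\geq0 .
\]
Then $k_\nu(|u|)$ is the characteristic function of a Student-t variable $X_\nu$ with $2\nu$ degrees of freedom, scaled so that its density is
\[
f_\nu(x)=A_\nu(1+x^2)^{-\nu-\frac12},\quad
A_\nu=\frac{\Gamma(\nu+\frac12)}{\Gamma(\frac12)\Gamma(\nu)}.
\]
For $n=0,1,\ldots$ one has $k_{n+1/2}(u)=e^{-u}q_n(u)$, where $q_n$ is the Bessel polynomial with $q_n(0)=1$. It belongs to the one-parameter family
\[
p_n^{(\alpha)}(x)=\sum_{j=0}^n\binom{2n+\alpha-j}{n-j}\frac{x^j}{j!},\qquad
p_n^{(0)}(2u)=\binom{2n}{n}q_n(u).
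\]
Up to normalization, $x^np_n^{(\alpha)}(1/x)$ is the generalized Bessel polynomial $y_n(x;\alpha+2,1)$ of \cite{Gr}.

Throughout, $N\geq2$, the weights $a_1,\ldots,a_N$ are positive with sum $1$, and $\nu_r=n_r+\frac12>0$. We write $L=n_1+\cdots+n_N$ and
\[
\varphi(u)=k_{\nu_1}(a_1u)\cdots k_{\nu_N}(a_Nu).
\]
Thus $\varphi(|u|)$ is the characteristic function of $\sum a_rX_{\nu_r}$, with independent summands. Berg and Vignat \cite[Theorem 2.6]{BV1} proved:
\begin{quote}
{\it If all $n_r$ are integers, then $\varphi$ is a convex combination of the functions $k_{j+1/2}$, where $j$ is an integer and $\min n_r\leq j\leq L$.}
\end{quote}
We solve three problems which this theorem raises:
\begin{enumerate}
\item to find a positive expansion of $\varphi$ for real $n_r$ which reduces to theirs for integers;
\item to find all cases in which there are $c>0$ and a probability $\rho$ on $]0,\infty[$ with
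\begin{equation}\label{eq:mix}
\varphi(u)=\int_0^\infty k_\lambda(cu)\,d\rho(\lambda),\quad u\geq0,
\end{equation}
and to do the same for the real powers $k_\nu^t$ in place of $\varphi$;
\item to find all real $\alpha_1,\ldots,\alpha_N,\gamma$ for which the coefficients in
\begin{equation}\label{eq:lin}
p_{n_1}^{(\alpha_1)}(a_1x)\cdots p_{n_N}^{(\alpha_N)}(a_Nx)=\sum_{k=0}^Lc_k\,p_k^{(\gamma)}(x)
\end{equation}
are nonnegative for all weights and all integers $n_r\geq0$.
\end{enumerate}

The first two problems come from statistics, where $aX_\nu+(1-a)X_\mu$ is a multiple of the Behrens--Fisher statistic. For odd degrees of freedom, Walker and Saw \cite{WS} computed the mixing coefficients and observed their positivity numerically. After the proof in \cite{BV1}, Atia and Zeng \cite{AZ} expressed the coefficients for $N=2$ as a single sum, and Atia \cite{At} treated weights whose sum is not $1$. For arbitrary degrees of freedom, Ruben \cite{Ru} wrote the distribution as a scale mixture of $X_{\nu+\mu}$; see also \cite{Du} for the underlying sum of two inverse Gamma variables. A series in a different family of densities is given in \cite{BV3}. These representations do not reduce to the finite mixture when the degrees of freedom are odd.

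Cufaro Petroni \cite{CP} conjectured that every convolution power $f_\nu^{*t}$ is a mixture of the densities $t^{-1}f_\lambda(x/t)$, $\lambda\geq\nu$. This is Conjecture 3 in \cite{BV2}, where it is left undecided. That paper rules out mixtures of odd degrees of freedom when $2\nu\geq3$ is odd and $t$ is not an integer.

Problem 3 is the Bessel counterpart of Koornwinder's positivity theorem \cite{Ko} for Laguerre polynomials $L_n^{(\alpha)}$ with fixed $\alpha\geq0$. That theorem does not apply here, since $p_n^{(\alpha)}=(-1)^nL_n^{(-2n-\alpha-1)}$. The theorem of Berg and Vignat is the case $\alpha_r=\gamma=0$, which turns out to be a corner of the admissible region.

The answers are stated in Section 2 and proved in Section 3. Section 4 translates them to inverse Gamma and multivariate Student-t distributions.

\section{Results}

\subsection{Problem 1: real degrees of freedom}

We write $(z)_j=z(z+1)\cdots(z+j-1)$ and begin with two factors.

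\begin{thm}\label{thm:two}
Let $n,m\geq0$ be real, $\nu=n+\frac12$, $\mu=m+\frac12$, $\lambda=n+m+\frac12$, $0<a<1$ and $b=1-a$. Let $J$ be an integer with $0\leq J\leq n$, and assume that $J\leq m$ or that $m$ is an integer. Then
\begin{equation}\label{eq:two}
k_\nu(au)k_\mu(bu)=\sum_{j=0}^J\beta_j\,k_{\lambda-j}(u)+\int_1^\infty k_{\lambda-J}(su)\,d\tau(s),
\end{equation}
where $\tau$ is a nonnegative measure on $]1,\infty[$ and the numbers
\begin{equation}\label{eq:beta}
\beta_j=\frac{\Gamma(j+\frac12)\Gamma(\lambda-j)}{\Gamma(\nu)\Gamma(\mu)}\,a^{n-j}b^{m-j}
\sum_{l=0}^{2j}\frac{(m+1-j)_l\,(n+1-j)_{2j-l}}{l!\,(2j-l)!}(-a)^lb^{2j-l}
\end{equation}
are nonnegative. If $n\geq m$ are integers and $J=n$, then $\tau=0$.

The hypotheses are sharp: if $n,m>-\frac12$, $m$ is not an integer and $m<J<\lambda$, then for small $b$ there is no expansion (\ref{eq:two}) with $\beta_j\geq0$ and $\tau\geq0$.
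\end{thm}

For integers $n,m$ this is the theorem of Berg and Vignat with two factors, and (\ref{eq:beta}) is another form of the sum in \cite{AZ}. The proof below uses neither result. The last assertion with $J=0$ shows that the range $2\nu,2\mu\geq1$ cannot be enlarged.

\begin{thm}\label{thm:many}
Let $n_1,\ldots,n_N\geq0$ be real and $\lambda=L+\frac12$. Let $J$ be the largest integer such that $J\leq L$ and $J\leq n_r$ for every $n_r$ which is not an integer. Then
\begin{equation}\label{eq:many}
\varphi(u)=\sum_{j=0}^J\beta_j\,k_{\lambda-j}(u)+\int_1^\infty k_{\lambda-J}(su)\,d\tau(s)
\end{equation}
with $\beta_j\geq0$ and a nonnegative measure $\tau$ on $]1,\infty[$. One can take $\tau=0$ if and only if all $n_r$ are integers.
\end{thm}

Setting $u=0$ shows that the $\beta_j$ and $\tau$ have total mass $1$. In stochastic terms, $\sum a_rX_{\nu_r}$ is distributed as $X_{\lambda-j}$ with probability $\beta_j$, and otherwise as a randomly stretched copy of $X_{\lambda-J}$. For example, the mean of two Student-t variables with $4$ degrees of freedom has
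\[
k_2(u/2)^2=\frac{15\pi}{64}k_{7/2}(u)+\frac{9\pi}{128}k_{5/2}(u)+\int_1^\infty k_{5/2}(su)\,d\tau(s),
\]
and $\tau$ has mass about $0.043$.

We also obtain the best possible index in Ruben's representation, with no restriction on the degrees of freedom.

\begin{cor}\label{cor:scale}
For arbitrary $\nu_r>0$ put
\[
\lambda^*=\min(\tfrac12,\max_r\nu_r)+\sum_{r=1}^N\max(\nu_r-\tfrac12,0).
\]
Then $\sum a_rX_{\nu_r}\overset{d}{=}SX_{\lambda^*}$ with $S\geq1$ independent of $X_{\lambda^*}$. No index smaller than $\lambda^*$ gives a scale mixture for all weights. If all $\nu_r\geq\frac12$, no smaller index does so for any choice of weights.
\end{cor}

\subsection{Problem 2: mixtures over the degrees of freedom}

One might hope to remove the remainder in (\ref{eq:many}) by using more orders, or a different scale. This is never possible.

\begin{thm}\label{thm:only}
Let $\nu_1,\ldots,\nu_N>0$ and $c>0$. A probability $\rho$ satisfying (\ref{eq:mix}) exists if and only if $c\geq1$ and all $2\nu_r$ are odd integers.
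\end{thm}

\begin{thm}\label{thm:powers}
Let $\nu,t>0$. There are $c>0$ and a probability $\rho$ on $]0,\infty[$ with
\[
f_\nu^{*t}(x)=\int_0^\infty\frac1cf_\lambda\Big(\frac xc\Big)\,d\rho(\lambda)
\]
if and only if $t=1$, or $\nu=\frac12$, or $t$ is an integer and $2\nu$ is an odd integer.
\end{thm}

So Cufaro Petroni's conjecture fails in every case other than the two trivial ones and the one covered by \cite{BV1}.

\subsection{Problem 3: generalized Bessel polynomials}

\begin{thm}\label{thm:gen}
The coefficients $c_k$ in (\ref{eq:lin}) are nonnegative for all degrees and all weights if and only if
\[
\min(\alpha_1,\ldots,\alpha_N)\geq\max(\gamma,0).
\]
For fixed degrees, each $c_k$ can be written as a polynomial with nonnegative coefficients in $a_1,\ldots,a_N$, $\gamma$ and $\alpha_1-\gamma,\ldots,\alpha_N-\gamma$. If $\min\alpha_r\geq\gamma>0$, then $c_k>0$ for $0\leq k\leq L$.
\end{thm}

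In particular, let $\alpha>-2$ and normalize the $p_n^{(\alpha)}$ to be $1$ at the origin. The products in (\ref{eq:lin}) are then always convex combinations of polynomials of the same family exactly when $\alpha\geq0$.

\section{Proofs}

\subsection{Preliminaries on Macdonald functions}

The classical formulas for $K_\nu$ quoted below can be found in \cite{Wa}. Let $G_\nu$ be a Gamma variable with density $v^{\nu-1}e^{-v}/\Gamma(\nu)$, and let $G_0=0$. Then
\begin{equation}\label{eq:sub}
k_\nu(u)=\E\exp\big(-u^2/(4G_\nu)\big),\quad u\geq0,
\end{equation}
so $k_\nu$ decreases from $1$ to $0$. For $\nu<\nu'$ we have $G_\nu\overset{d}{=}BG_{\nu'}$ with an independent Beta variable $B$, hence
\begin{equation}\label{eq:raise}
k_\nu(u)=\E\,k_{\nu'}(u/\sqrt B).
\end{equation}

The function $k_\nu$ is holomorphic on the Riemann surface $\Sigma$ of the logarithm. The relation $K_\nu(e^{-2\pi i}u)=2\cos(\pi\nu)K_\nu(e^{-\pi i}u)-K_\nu(u)$ becomes
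\begin{equation}\label{eq:mono}
k_\nu(e^{-2\pi i}u)=(1+\omega)k_\nu(e^{-\pi i}u)-\omega k_\nu(u),\quad \omega=e^{-2\pi i\nu}.
\end{equation}
As $u\to\infty$ in $|\arg u|\leq\pi$ we have Hankel's expansion, with a constant $C_\nu>0$:
\begin{equation}\label{eq:hankel}
k_\nu(u)\sim C_\nu u^{\nu-\frac12}e^{-u}S_\nu(u),\quad
S_\nu(u)=\sum_{j\geq0}\frac{(\nu,j)}{(2u)^j},\quad
(\nu,j)=\frac1{j!}\prod_{l=1}^j\big(\nu^2-(l-\tfrac12)^2\big).
\end{equation}
Apply (\ref{eq:mono}) and (\ref{eq:hankel}) with $u=e^{\pi i/2}y$. As $\mathrm{Re}\,y\to+\infty$ with $\mathrm{Im}\,y$ bounded, we get
\begin{equation}\label{eq:sheet}
k_\nu(e^{-3\pi i/2}y)=-\omega\,k_\nu(e^{\pi i/2}y)\left[1-2i\cos(\pi\nu)e^{2iy}R_\nu(y)\right],\quad
R_\nu(y)\sim\frac{S_\nu(-iy)}{S_\nu(iy)}.
\end{equation}

\begin{lemma}\label{lem:bound}
For every $T>0$ there is a constant $C$ such that $|k_\lambda(u)|\leq Ce^{2|u|}$ for all $\lambda>0$ and all $u\in\Sigma$ with $|\arg u|\leq T$.
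\end{lemma}

{\it Proof:} For $|\arg u|<\pi$,
\[
k_\lambda(u)=\frac{e^{-u}}{\Gamma(2\lambda)}\int_0^\infty e^{-s}s^{\lambda-\frac12}(s+2u)^{\lambda-\frac12}\,ds .
\]
If $\lambda\geq\frac12$, this gives $|k_\lambda(u)|\leq e^{2|u|}k_\lambda(|u|)\leq e^{2|u|}$. If $\lambda<\frac12$, rotate the path to the ray $\arg s=\frac14\arg u$. There $\mathrm{Re}\,s\geq|s|/\sqrt2$ and $|s+2u|\geq|s|/\sqrt2$, so $|k_\lambda(u)|\leq\sqrt2\,e^{|u|}$. By continuity the lemma holds for $T=\pi$. Since $|\omega|=1$, formula (\ref{eq:mono}) carries it from $T$ to $T+\pi$. $\square$

\medskip
The next formula is known as Bol's identity.

\begin{lemma}\label{lem:bol}
For a smooth function $g$, an integer $p\geq1$ and real $\delta$,
\[
\Big(\frac{d}{dx}\Big)^p\left[(1+\delta x)^{p-1}g\Big(\frac{x}{1+\delta x}\Big)\right]
=(1+\delta x)^{-p-1}g^{(p)}\Big(\frac{x}{1+\delta x}\Big).
\]
\end{lemma}

{\it Proof:} Assume $\delta\neq0$. Both sides are linear differential operators in $g$, so it is enough to test $g(\xi)=(1-\delta\xi)^l$, $l=0,1,\ldots$. Both sides then equal $\delta^p(-l)_p(1+\delta x)^{-l-1}$. $\square$

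\subsection{Proof of Theorem \ref{thm:two}}

Put $h(\theta)=(a+be^\theta)^\nu(b+ae^{-\theta})^\mu$ and define $M$ on $[0,\infty[$ by
\[
M(w)=\frac{h(\theta)+h(-\theta)}{2\cosh(\theta/2)},\quad w=\sinh^2(\theta/2).
\]
The positivity comes from the following lemma. We write the relevant derivatives as even moments, as in the probabilistic proof of Hunter's theorem \cite{Hu} on complete symmetric functions.

\begin{lemma}\label{lem:M}
The function $M$ is smooth on $[0,\infty[$, and $M^{(j)}\geq0$ for $0\leq j\leq J+1$. Moreover $M^{(j)}(0)/j!$ is the coefficient of $\xi^{2j}$ in
\[
\Phi_j(\xi)=(1-2b\xi)^{j-1-n}(1+2a\xi)^{j-1-m}.
\]
If $n\geq m$ are integers, then $M^{(n+1)}=0$.
\end{lemma}

{\it Proof:} The assertions for $j=0$ are clear, so let $j\geq1$. Put $x=\tanh(\theta/2)$, $t=x^2$ and $\delta=b-a$. Then
\[
w=\frac t{1-t},\qquad a+be^\theta=\frac{1+\delta x}{1-x},\qquad b+ae^{-\theta}=\frac{1+\delta x}{1+x}.
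\]
It follows that
\[
E_j(t):=(1-t)^{j-1}M\Big(\frac t{1-t}\Big)=\frac{F_j(x)+F_j(-x)}2,
\]
where
\[
F_j(x)=(1+\delta x)^{n+m+1}(1-x)^{j-1-n}(1+x)^{j-1-m}
=(1+\delta x)^{2j-1}\Phi_j\Big(\frac x{1+\delta x}\Big).
\]
Since $F_j$ is holomorphic in the unit disc, so is $E_j$, and $M$ is smooth. Two applications of Lemma \ref{lem:bol} give
\[
M^{(j)}(w)=(1-t)^{j+1}E_j^{(j)}(t),\qquad
F_j^{(2j)}(x)=(1+\delta x)^{-2j-1}\Phi_j^{(2j)}\Big(\frac x{1+\delta x}\Big).
\]
At the origin these yield the stated value of $M^{(j)}(0)$. They are linked by
\[
E_j^{(j)}(t)=\frac1{4^j(j-1)!}\int_{-1}^1F_j^{(2j)}(s\sqrt t)\,(1-s^2)^{j-1}\,ds,
\]
which is checked on each term of the power series of $F_j$ by a Beta integral.

It remains to show that $\Phi_j^{(2j)}\geq0$ on $]-1/(2a),1/(2b)[$, which is the image of $]-1,1[$ under $x\mapsto x/(1+\delta x)$. Let $j\leq J+1$ and put $p=n+1-j\geq0$, $q=m+1-j$.

If $q\geq0$, then $\Phi_j(\xi)=\E e^{\xi T}$ with $T=2bG_p-2aG'_q$, the two Gamma variables being independent. Hence $\Phi_j^{(2j)}(\xi)=\E(T^{2j}e^{\xi T})\geq0$.

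If $q<0$, then $m<J$, so $m$ is an integer and $-q$ is a positive integer. All derivatives of $(1-2b\xi)^{-p}$ and of $(1+2a\xi)^{-q}$ are then nonnegative on the interval, and Leibniz' rule applies.

Finally, if $n\geq m$ are integers, $\Phi_{n+1}$ is a polynomial of degree $n-m<2n+2$. $\square$

\medskip
By (\ref{eq:sub}), $k_\nu(au)k_\mu(bu)=\E\exp(-u^2/(4V))$, where $1/V=a^2/G_\nu+b^2/G'_\mu$. We compute the density $g$ of $V$ by a variant of the Beta--Gamma substitution behind Ruben's formula:
\[
g_1=va(a+be^\theta),\quad g_2=vb(b+ae^{-\theta}),\qquad v>0,\ \theta\in\mathbb R .
\]
This is a bijection onto $]0,\infty[^2$ with Jacobian $g_1g_2/v$ in absolute value. Moreover $a^2/g_1+b^2/g_2=1/v$ and $g_1+g_2=v(1+4abw)$. Therefore
\[
g(v)=\frac{2a^\nu b^\mu}{\Gamma(\nu)\Gamma(\mu)}\,v^{\nu+\mu-1}e^{-v}\int_0^\infty e^{-4abvw}M(w)\,\frac{dw}{\sqrt w}.
\]
Introduce
\[
P(w)=\frac1{\sqrt\pi}\int_0^1\frac{M(sw)}{\sqrt{s(1-s)}}\,ds .
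\]
By Lemma \ref{lem:M}, $P^{(j)}\geq0$ for $j\leq J+1$, and $P^{(j)}(0)=\Gamma(j+\frac12)M^{(j)}(0)/j!$. Also $P$ is the convolution of $M(w)/\sqrt w$ with $1/\sqrt{\pi w}$, and the latter has Laplace transform $y^{-1/2}$. With $y=4abv$ and $\kappa=a^nb^m/(\Gamma(\nu)\Gamma(\mu))$ we thus get
\[
g(v)=\kappa\,v^{\lambda-1}e^{-v}\,y\int_0^\infty e^{-yw}P(w)\,dw .
\]
Insert Taylor's formula for $P$ with integral remainder. All terms are nonnegative, so Tonelli's theorem gives
\[
g(v)=\kappa\sum_{j=0}^J\frac{P^{(j)}(0)}{(4ab)^j}\,v^{\lambda-j-1}e^{-v}
+\frac{\kappa}{(4ab)^J}\int_0^\infty v^{\lambda-J-1}e^{-v(1+4abw)}P^{(J+1)}(w)\,dw .
\]
Now multiply by $\exp(-u^2/(4v))$, integrate, and use (\ref{eq:sub}). This gives (\ref{eq:two}) with
\[
\beta_j=\kappa\,\Gamma(\lambda-j)(4ab)^{-j}P^{(j)}(0)\geq0,
\]
which is (\ref{eq:beta}) by Lemma \ref{lem:M}. The measure $\tau$ is the image under $s=\sqrt{1+4abw}$ of
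\[
\kappa\,\Gamma(\lambda-J)(4ab)^{-J}(1+4abw)^{J-\lambda}P^{(J+1)}(w)\,dw .
\]
It is nonnegative, and it vanishes if $n\geq m$ are integers and $J=n$.

For the sharpness, suppose that (\ref{eq:two}) holds with $\beta_j\geq0$ and $\tau\geq0$. Then $\beta_j\leq1$. By dominated convergence the integral in (\ref{eq:two}) is $o(k_{\lambda-J}(u))$ as $u\to\infty$. So for $j\leq J$ the coefficient of $u^{n+m-j}e^{-u}$ in the asymptotic expansion of $k_\nu(au)k_\mu(bu)$ has a bound independent of $a$. By (\ref{eq:hankel}) this coefficient is
\[
2^{-j}C_\nu C_\mu\sum_{l=0}^j(\nu,j-l)(\mu,l)\,a^{n-j+l}b^{m-l}.
\]
Take $j=\lfloor m\rfloor+1\leq J$. Since $m$ is not an integer, $(\mu,j)\neq0$. The sum therefore tends to infinity in absolute value as $b\to0$, a contradiction for small $b$. $\square$

\subsection{Proofs of Theorem \ref{thm:many} and Corollary \ref{cor:scale}}

If all $n_r$ are integers, Theorem \ref{thm:many} is the theorem of Berg and Vignat. Otherwise $\tau=0$ is excluded by Theorem \ref{thm:only}, whose proof does not depend on the present one. It remains to establish (\ref{eq:many}).

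We number the factors so that $n_1\geq J$. Let $\mathcal C(\lambda,J)$ be the cone of functions which have the form of the right side of (\ref{eq:many}), and put $\lambda_r=n_1+\cdots+n_r+\frac12\geq J+\frac12$. Clearly $k_{\nu_1}\in\mathcal C(\lambda_1,J)$. By induction it suffices to show that
\[
F\in\mathcal C(\lambda_r,J)\quad\Longrightarrow\quad F(au)\,k_{\nu_{r+1}}(bu)\in\mathcal C(\lambda_{r+1},J)
\]
whenever $a,b>0$ and $a+b=1$.

For $F=k_{\lambda_r-j}$, Theorem \ref{thm:two} applies with $J-j$ in place of $J$. It puts the product in $\mathcal C(\lambda_{r+1}-j,J-j)\subset\mathcal C(\lambda_{r+1},J)$. For $F(u)=k_{\lambda_r-J}(su)$ with $s>1$, apply Theorem \ref{thm:two} with $0$ in place of $J$, in the variable $(sa+b)u$. It shows that the product is a mixture of functions $k_{\lambda_{r+1}-J}(s'u)$ with $s'\geq sa+b>1$. Summation over $j$ and integration over $s$ complete the induction. $\square$

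\medskip
We turn to the corollary. Let $\nu=\min(\frac12,\max\nu_r)$. By (\ref{eq:raise}) we may replace each $\nu_r$ by $\max(\nu_r,\nu)$, at the cost of a random increase of the weights. This does not change $\lambda^*$. If $\nu=\frac12$, the representation follows from Theorem \ref{thm:many} and (\ref{eq:raise}).

If $\nu<\frac12$, all orders now equal $\nu=\lambda^*$. Macdonald's formula, in the form used in \cite{BV1}, states that for $a,b>0$
\[
k_\nu(au)k_\nu(bu)=\E\left[\exp\Big(-\frac{(a^2+b^2)u^2}{4G_\nu}\Big)k_\nu\Big(\frac{abu^2}{2G_\nu}\Big)\right].
\]
For $\nu<\frac12$ we have $k_\nu(x)=\E e^{-xW}$, where $W\geq1$ has density proportional to $(w^2-1)^{-\nu-1/2}$. Hence
\[
k_\nu(au)k_\nu(bu)=\E\,k_\nu\big(u\sqrt{a^2+b^2+2abW}\big).
\]
The scale is at least $a+b$, and induction on $N$ gives the representation.

Conversely, let $\varphi(u)=\E k_{\lambda'}(Su)$ with $S\geq0$. Since $\varphi(u)\sim Cu^Le^{-u}$, we must have $S\geq1$ almost surely. Thus $\varphi\leq k_{\lambda'}$, and $\lambda'\geq L+\frac12$ by (\ref{eq:hankel}). This bound equals $\lambda^*$ if all $\nu_r\geq\frac12$. If $\varphi\leq k_{\lambda'}$ holds for all weights, it persists when some weights tend to $0$. Then $\lambda'\geq\frac12+\sum_{r\in I}n_r$ for every nonempty set $I$ of indices, and the maximum over $I$ is $\lambda^*$. $\square$

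\subsection{Proof of Theorem \ref{thm:only}}

For $c\geq1$, expanding the density of $c^2G_\lambda$ in (\ref{eq:sub}) gives
\[
k_\lambda(u)=c^{-2\lambda}\sum_{j=0}^\infty\frac{(\lambda)_j}{j!}(1-c^{-2})^j\,k_{\lambda+j}(cu).
\]
Together with the theorem of Berg and Vignat, this proves that the condition is sufficient.

Now assume (\ref{eq:mix}), and let $f$ be the density of $\sum a_rX_{\nu_r}$. We shall continue $f$ analytically along a large half circle in two ways and compare the singularities.

For $0\leq\eta<1$ we have
\[
\int_0^\infty\!\!\int_0^\infty\cosh(\eta u)k_\lambda(cu)\,du\,d\rho(\lambda)=\int_0^\infty\cosh(\eta u)\varphi(u)\,du<\infty .
\]
The inner integral on the left is infinite for $\eta>c$, so $c\geq1$. For $\eta<c$ it equals $\pi c^{-1}A_\lambda(1-\eta^2/c^2)^{-\lambda-1/2}$, by analytic continuation of the Fourier inversion formula. Since $\mathrm{Re}(1+x^2/c^2)\geq1-(\mathrm{Im}\,x)^2/c^2$, both functions
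\[
f(x)=\int_0^\infty\frac{A_\lambda\,d\rho(\lambda)}{c\,(1+x^2/c^2)^{\lambda+1/2}},\qquad
f^*(x)=\int_0^\infty\frac{e^{-2\pi i\lambda}A_\lambda\,d\rho(\lambda)}{c\,(1+x^2/c^2)^{\lambda+1/2}}
\]
are holomorphic in the strip $|\mathrm{Im}\,x|<1$.

Let $R>2c$. Near the path $x=Re^{i\theta}$, $0\leq\theta\leq\pi$, we have $|1+x^2/c^2|>1$. Along it the argument of $1+x^2/c^2$ increases by $2\pi$. Since $\int A_\lambda\,d\rho(\lambda)<\infty$, the first integral continues $f$ along this path, and the final value is $-f^*(R)$.

For the second continuation, start from $f(x)=\frac1{2\pi}\int_0^\infty(e^{ixu}+e^{-ixu})\varphi(u)\,du$ with $x>0$. By (\ref{eq:hankel}) we may rotate the two parts to the imaginary axis, and find
\[
f(x)=\frac1{2\pi i}\int_0^\infty e^{-xy}\psi(y)\,dy,\qquad
\psi(y)=\varphi(e^{-\pi i/2}y)-\varphi(e^{\pi i/2}y).
\]
By Lemma \ref{lem:bound}, $\psi(y)=O(e^{2|y|})$ in every sector of $\Sigma$. As $R>2$, we can continue $f$ to $Re^{i\theta}$ by integrating over the ray $\arg y=-\theta$. At $\theta=\pi$ the comparison of the two continuations gives
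\begin{equation}\label{eq:fstar}
f^*(x)=\frac1{2\pi i}\int_0^\infty e^{-xy}\psi^*(y)\,dy,\qquad
\psi^*(y)=\varphi(e^{-3\pi i/2}y)-\varphi(e^{-\pi i/2}y),
\end{equation}
for real $x>2c$. By (\ref{eq:hankel}) and (\ref{eq:sheet}), as $y\to+\infty$,
\begin{equation}\label{eq:freq}
\psi^*(y)\sim\sum_\xi e^{i\xi y}y^LB_\xi(y),
\end{equation}
where $\xi$ runs over a finite subset of $[-1,1]$ and each $B_\xi$ is a formal power series in $1/y$. In particular $\psi^*$ has polynomial growth, so (\ref{eq:fstar}) holds for $\mathrm{Re}\,x>0$, $|\mathrm{Im}\,x|<1$.

We claim that $B_{\xi_0}=0$ whenever $|\xi_0|<1$. Otherwise let $\beta y^{-j}$ be the first nonzero term of $B_{\xi_0}$, and choose an integer $p\geq0$ with $\sigma=p+L-j\geq1$. On $]0,\infty[$ the function $y^p\psi^*(y)$ is the sum of
\begin{itemize}
\item the term $\beta e^{i\xi_0y}y^\sigma$;
\item finitely many multiples of $e^{i\xi y}y^{\sigma'}$ with $\xi\neq\xi_0$ and $\sigma'\geq\sigma$;
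\item a remainder $O(1+y^{\sigma-1})$.
\end{itemize}
At $x=i\xi_0+\varepsilon$, $\varepsilon\downarrow0$, their Laplace transforms are $\beta\,\Gamma(\sigma+1)\varepsilon^{-\sigma-1}$, $O(1)$ and $O(\varepsilon^{-\sigma})$, respectively. So the $p$th derivative of $f^*$ is unbounded near $i\xi_0$. This is impossible, since $f^*$ is holomorphic there, and the claim follows.

Suppose now that $I=\{r:\cos(\pi\nu_r)\neq0\}$ is not empty. Put $a=\min_{r\in I}a_r$ and $I_0=\{r\in I:a_r=a\}$. Because $N\geq2$, the number $\xi_0=2a-1$ lies in $]-1,1[$.

The term $\varphi(e^{-\pi i/2}y)$ contributes to (\ref{eq:freq}) only at $\xi=1$. When we multiply the formulas (\ref{eq:sheet}) for the $N$ factors, the frequencies that occur are $-1+2\sum_{r\in I'}a_r$ with $I'\subset I$. The frequency $\xi_0$ arises exactly from $I'=\{r\}$ with $r\in I_0$. The remaining factor $\prod S_{\nu_r}(ia_ry)$ is an invertible series, so $B_{\xi_0}=0$ means
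\begin{equation}\label{eq:vanish}
\sum_{r\in I_0}\cos(\pi\nu_r)\frac{S_{\nu_r}(-iay)}{S_{\nu_r}(iay)}=0
\end{equation}
as a formal series.

The coefficient of $u^{-j}$ in $S_\nu(u)$ is a polynomial in $\nu^2$ of degree $j$, with the same leading term as in $\exp(\nu^2/(2u))$. Hence the coefficient of $y^{-j}$ in $S_\nu(-iy)/S_\nu(iy)$ is a polynomial in $\nu^2$ with the same leading term as in $\exp(i\nu^2/y)$, and its degree is exactly $j$. Thus (\ref{eq:vanish}) implies
\[
\sum_{r\in I_0}\cos(\pi\nu_r)Q(\nu_r^2)=0
\]
for every polynomial $Q$. Choose $Q$ to be $1$ at one of the values $\nu_r^2$, $r\in I_0$, and $0$ at the other values. Then a positive multiple of $\cos(\pi\nu_r)$ vanishes, which contradicts $r\in I$. So $I$ is empty, and all $2\nu_r$ are odd integers. $\square$

\subsection{Proof of Theorem \ref{thm:powers}}

The representation is equivalent to $k_\nu(u)^t=\int k_\lambda(cu)\,d\rho(\lambda)$ for $u\geq0$. It is trivial if $t=1$ or $\nu=\frac12$. For integers $t\geq2$ we apply Theorem \ref{thm:only} with $N=t$ and equal weights.

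Let $t$ be a non-integer and $\nu\neq\frac12$. As in \cite{BV2}, the obstruction is a branch point, but here we look for it on $\Sigma$. The function $k_\nu$ has a zero $u_0\in\Sigma$. If $2\nu$ is an odd integer, take a zero of $q_{\nu-1/2}$. Otherwise the $\pi$-periodic function $1-2i\cos(\pi\nu)e^{2iy}$ has zeros, and we apply Hurwitz' theorem to (\ref{eq:sheet}). The zero $u_0$ is simple, because $k_\nu$ solves a second order linear differential equation without singular points on $\Sigma$.

By Lemma \ref{lem:bound}, $F(u)=\int k_\lambda(cu)\,d\rho(\lambda)$ is holomorphic on $\Sigma$. If $F=k_\nu^t$ on the positive axis, then $F'/F=t\,k_\nu'/k_\nu$ on $\Sigma$. Comparing residues at $u_0$ shows that $t$ is an integer, a contradiction. $\square$

\subsection{Proof of Theorem \ref{thm:gen}}

By definition, $p_n^{(\alpha)}(x)$ is the coefficient of $s^n$ in $e^{xs}(1-s)^{-n-\alpha-1}$. The substitution $Y=s(1-s)$ in the corresponding residue gives the classical generating function
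\begin{equation}\label{eq:gf}
\sum_{n=0}^\infty p_n^{(\alpha)}(x)Y^n=\frac{e^{xs}}{(1-2s)(1-s)^\alpha},\qquad s=\frac{1-\sqrt{1-4Y}}2 .
\end{equation}
We work with formal power series in $Y_1,\ldots,Y_N$. Let $s_r=s(Y_r)$ and $\sigma_r=1-2s_r$. The series $s_r$ and $1/\sigma_r$ have nonnegative coefficients. Put
\[
w=\sum_ra_rs_r,\quad z=w(1-w),\quad H=\frac{1-w}{\prod_r(1-s_r)},\quad
W_k=\frac{z^kH^\gamma}{\prod_r\sigma_r},
\]
and
\[
U_{k,r}=\sigma_rW_k,\qquad D_k=(1-2w)W_k=\sum_ra_rU_{k,r}.
\]
Multiply the formulas (\ref{eq:gf}) for the $N$ factors in (\ref{eq:lin}), and expand the resulting exponential by
\begin{equation}\label{eq:inv}
e^{xw}=(1-2w)(1-w)^\gamma\sum_kp_k^{(\gamma)}(x)z^k ,
\end{equation}
which is (\ref{eq:gf}) again. Writing $[Y^{\mathbf n}]$ for the coefficient of $Y_1^{n_1}\cdots Y_N^{n_N}$, we get
\begin{equation}\label{eq:ck}
c_k=[Y^{\mathbf n}]\;D_k\prod_r(1-s_r)^{-(\alpha_r-\gamma)} .
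\end{equation}

For $\gamma=0$ the following lemma yields the recursion on which the proof in \cite{BV1} rests.

\begin{lemma}\label{lem:rec}
With $D_{-1}=0$ we have
\[
\frac{\partial U_{k,r}}{\partial Y_r}=ka_rD_{k-1}
+\frac{\gamma}{2(1-s_r)(1-w)}\sum_{l\neq r}a_l\Big(1+\frac1{\sigma_l}\Big)U_{k,l}.
\]
\end{lemma}

{\it Proof:} We have $\partial/\partial Y_r=\sigma_r^{-1}\partial/\partial s_r$, and $U_{k,r}$ depends on $s_r$ only through $z^kH^\gamma$. Hence the left side equals
\[
ka_r(1-2w)W_{k-1}+\gamma W_k\Big(\frac1{1-s_r}-\frac{a_r}{1-w}\Big).
\]
Now use $1-w-a_r(1-s_r)=\sum_{l\neq r}a_l(1-s_l)$ and $(1-s_l)W_k=\frac12(1+1/\sigma_l)U_{k,l}$. $\square$

\medskip
We show by induction on $|\mathbf n|=n_1+\cdots+n_N$ that, for all $k$ and $r$, the number $[Y^{\mathbf n}]U_{k,r}$ is given by a polynomial in $a_1,\ldots,a_N,\gamma$ with nonnegative coefficients. The constant term of $U_{k,r}$ is $1$ for $k=0$ and $0$ otherwise. Let $|\mathbf n|\geq1$.

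If $n_r\geq1$, Lemma \ref{lem:rec} expresses $n_r[Y^{\mathbf n}]U_{k,r}$ through coefficients of lower total degree, with multipliers of the required kind.

If $n_r=0$, choose $l$ with $n_l\geq1$. Since $U_{k,r}=\sigma_rU_{k,l}/\sigma_l$ and $\sigma_r=1$ at $Y_r=0$, we have $[Y^{\mathbf n}]U_{k,r}=[Y^{\mathbf n}](U_{k,l}/\sigma_l)$. This is $[Y^{\mathbf n}]U_{k,l}$, which was just treated, plus a nonnegative combination of coefficients of lower degree. The induction is complete.

For $\gamma>0$ the same induction shows that $[Y^{\mathbf n}]U_{k,r}>0$ when $k\leq|\mathbf n|$. Here one uses the first term of Lemma \ref{lem:rec} if $k\geq1$, and the second if $k=0$.

Since $(1-s)^{-\delta}=\sum(\delta)_js^j/j!$, formula (\ref{eq:ck}) now gives the last two assertions of the theorem. In particular $c_k\geq0$ if $\min\alpha_r\geq\gamma\geq0$. If $\min\alpha_r\geq0>\gamma$, expand first in the polynomials $p_k^{(0)}$. By (\ref{eq:gf}) these are nonnegative combinations of the $p_j^{(\gamma)}$, because $(1-s)^\gamma$ has nonnegative coefficients. So the condition is sufficient.

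Conversely, assume that the coefficients are always nonnegative. By continuity we may allow some weights to vanish. Since $p_1^{(\alpha_1)}=p_1^{(\gamma)}+(\alpha_1-\gamma)$, we get $\alpha_1\geq\gamma$.

Next let $\ell(Q)$ be the coefficient of $p_0^{(\gamma)}$ in the expansion of a polynomial $Q$. By (\ref{eq:inv}), $\ell(x^j)=\chi^{(j)}(0)$ with $\chi(w)=(1-2w)(1-w)^\gamma$. For large $m$ we have $p_m^{(\alpha_2)}(0)>0$. The coefficient of $x^j/j!$ in $p_m^{(\alpha_2)}(x)/p_m^{(\alpha_2)}(0)$ is then
\[
\prod_{l=0}^{j-1}\frac{m-l}{2m+\alpha_2-l}\quad(j\leq m),
\]
which lies in $[0,1]$ and tends to $2^{-j}$ as $m\to\infty$. Let $0<a<1$ and $b=1-a$. The Taylor series of $\chi$ converges in the unit disc, so dominated convergence gives
\begin{align*}
0\leq\lim_{m\to\infty}\ell\left((ax+2+\alpha_1)\frac{p_m^{(\alpha_2)}(bx)}{p_m^{(\alpha_2)}(0)}\right)
&=a\chi'(b/2)+(2+\alpha_1)\chi(b/2)\\
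&=a\Big(1-\frac b2\Big)^\gamma\Big(\alpha_1-\frac{\gamma a}{1-b/2}\Big).
\end{align*}
Letting $a\to0$ in the last bracket, we find $\alpha_1\geq0$. By symmetry $\alpha_r\geq\max(\gamma,0)$ for all $r$. $\square$

\section{Inverse Gamma and multivariate distributions}

By (\ref{eq:sub}), the inverse Gamma variable $Z_\nu=1/(4G_\nu)$ has Laplace transform $k_\nu(\sqrt p)$. Hence $\varphi(\sqrt p)$ is the Laplace transform of $Z=\sum a_r^2Z_{\nu_r}$, with independent summands. The uniqueness theorem for Laplace transforms turns Theorems \ref{thm:many} and \ref{thm:only} into the following statement.

\medskip
{\it If all $\nu_r\geq\frac12$, then $Z$ is distributed as $Z_{\lambda-j}$ with probability $\beta_j$, $0\leq j\leq J$, and otherwise as $S^2Z_{\lambda-J}$ with an independent factor $S>1$. For arbitrary $\nu_r>0$, the law of $Z$ is a mixture of inverse Gamma laws with a common scale if and only if all $2\nu_r$ are odd integers.}

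\medskip
In every dimension $d$, the rotation invariant Student-t density proportional to $(1+|\mathbf x|^2)^{-\nu-d/2}$ has characteristic function $k_\nu(|\mathbf y|)$, see \cite{BV1}. Theorems \ref{thm:two}, \ref{thm:many}, \ref{thm:only} and \ref{thm:powers} and Corollary \ref{cor:scale} were proved as statements about the functions $k_\nu$. They therefore hold for Student-t vectors in $\mathbb R^d$, with coefficients and mixing measures that do not depend on $d$.

\end{document}
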